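\documentclass[]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{bm}
\usepackage[letterpaper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Xcal}{\mathcal{X}}

\title{A Short Proof of the Optimality of the\\ Nonparametric Kiefer--Weiss Test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fauss, Poor and Zoubir recently identified the sequential test with the smallest weighted sum of error probabilities among those whose expected sample size obeys a given bound under every distribution of the observations. A short, self-contained proof of their theorem is given. It rests on the observation that one step of the Bellman recursion amounts to drawing a tangent to a convex polygon. The tangent touches at a vertex, which is the integer sample size used by the test, and the outcome of the step is again a convex polygon. Iterating the step solves the Bellman equation, and a telescoping sum shows that the associated stopping rule is optimal. The proof needs neither compactness of stopping times nor an auxiliary problem with limited randomization. It also establishes uniqueness of the bounded solution of the Bellman equation, and it places no conditions on the two hypothesized distributions.
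\end{abstract}

\section{Introduction}
\label{sec:introduction}

Sequential tests save observations by letting the data decide when to stop. For two simple hypotheses, the sequential probability ratio test makes the saving as large as possible whenever one of the hypotheses is true \cite{Wald1948}. When neither is true, it can run for a long time. This led Kiefer and Weiss \cite{Kiefer1957, Weiss1962} to study tests that control the largest expected sample size over a parametric family. See \cite{Lorden1976} for an influential approximate solution and \cite[Section~5.3]{Tartakovsky2014} for a survey.

The nonparametric version of the problem replaces this family by the set of all distributions of the observation sequence. It was introduced by Fauss and Poor \cite{Fauss2020}, who gave optimality conditions in terms of least favorable distributions, and it was solved by Fauss, Poor and Zoubir \cite[Theorem~4.9]{Fauss2026}. Their test keeps a budget of remaining samples. Whenever the budget is smaller than an integer $m^*$ determined by the current likelihood ratio, the test holds a fair lottery, after which it either stops or goes on with budget $m^*$.

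The proof in \cite{Fauss2026}, which is the only one we know of, starts from the optimal cost and works toward its structure. A minimizer is obtained from the Baxter--Chacon compactness theorem \cite{Baxter1977}. The problem is then solved for tests that randomize at most $k$ times, and a Bellman equation is derived in the limit of large $k$. Convexity of the cost in the budget is shown by mixing optimal policies, and piecewise linearity by a second recursion. These two properties finally locate the optimal lottery.

In this paper, we argue in the opposite direction. We show that the Bellman operator maps convex polygons to convex polygons, by an explicit tangent construction. Convexity, piecewise linearity and the optimal lottery all come from this one lemma, which does not involve policies. A fixed point of the operator is then compared directly with the cost of an arbitrary feasible test. No result of \cite{Fauss2020, Fauss2026} is assumed, and the only tools are bounded convergence and Fubini's theorem.

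Several ingredients are borrowed. The test, the Bellman equation and the reduction to a stopping problem are those of \cite{Fauss2026}. That paper also iterates the Bellman operator (Appendix~G) and uses convexity to locate the maximizer (Appendix~H). Piecewise linear iterates appear in Lagrangian form in \cite{Fauss2020}, and in budgeted Markov decision processes in \cite{Boutilier2016}. Monotone iteration and verification by telescoping are classical \cite{Blackwell1967, Chow1971}. For stopping problems whose constraint is an average under a single distribution, the remaining budget serves as a state variable in \cite{Ankirchner2019, Bayraktar2017}, and \cite{Ankirchner2019} gives a verification theorem. Our contribution is to show that the tangent construction propagates convexity, and that this makes the other stages of the original proof unnecessary.

Section~\ref{sec:notation} fixes the notation, and Section~\ref{sec:problem} recalls the problem. Section~\ref{sec:test} presents two lemmas and the theorem. Remarks follow in Section~\ref{sec:discussion}, and Section~\ref{sec:conclusion} closes the paper. The appendices contain the complete proofs.

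\section{Notation and Assumptions}
\label{sec:notation}

We write $\Nbb_{\geq n}$ and $\Rbb_{\geq x}$ for the integers from $n$ on and the reals from $x$ on. The letters $k, m, n, s, t, N$ always stand for integers, whereas $b$ and $c$ are real.

The observations $\bm{X} = (X_1, X_2, \ldots)$ take values in an arbitrary measurable space $\Xcal$. A realization is written $\bm{x}$, and $\bm{x}_t = (x_1, \ldots, x_t)$. Under hypothesis $\Hcal_i$, $i \in \{0,1\}$, the observations are independent with common distribution $P_i$, which has density $p_i$ with respect to a $\sigma$-finite measure $\mu$. Expectation under $\Hcal_0$ is written $\Ebb_0$. Nothing further is assumed about $P_0$ and $P_1$.

Let $L = p_1/p_0$ where $p_0 > 0$. Elsewhere the value of $L$ plays no role, and we set it to $1$. Let $g(z) = \min\{1, z\}$. Since $\Ebb_0[L(X_1)] \leq 1$,
\begin{equation}
	\Ebb_0\bigl[ g(z L(X_1)) \bigr] \leq g(z) \qquad \text{for all } z \geq 0.
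	\label{eq:g}
\end{equation}

A test consists of a stopping policy $\psi = (\psi_t)_{t \geq 0}$ and a decision policy $\delta = (\delta_t)_{t \geq 0}$, where $\psi_t, \delta_t \colon \Xcal^t \to [0,1]$ are measurable. A test that has reached time $t$ stops with probability $\psi_t(\bm{x}_t)$, and in that case accepts $\Hcal_1$ with probability $\delta_t(\bm{x}_t)$. Its sample size is $T$, and its Type~I and Type~II error probabilities are $\alpha(\psi, \delta)$ and $\beta(\psi, \delta)$. Given $\bm{X} = \bm{x}$, the event $T \geq t$ has probability $q_t$, where
\begin{equation*}
	q_0 = 1, \qquad q_{t+1} = q_t \, \bigl(1 - \psi_t(\bm{x}_t)\bigr).
\end{equation*}
Note that $q_{t+1}$ depends only on $\bm{x}_t$. Inside an expectation, functions of $\bm{x}$ are evaluated at $\bm{X}$.

\section{The Nonparametric Kiefer--Weiss Problem}
\label{sec:problem}

Fix a weight $z \geq 0$ and a budget $c \geq 0$. Let $\Ical_c^\infty$ consist of the stopping policies that satisfy $\Ebb_{\Pb}[T] \leq c$ for every distribution $\Pb$ of $\bm{X}$. The problem is
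\begin{equation}
	\inf_{\psi \in \Ical_c^\infty} \; \inf_{\delta} \; \alpha(\psi, \delta) + z \, \beta(\psi, \delta).
	\label{eq:problem}
\end{equation}
Both the constraint and the objective can be expressed through $q_t$ and the weighted likelihood ratio $z_t = z \, L(x_1) \cdots L(x_t)$; compare \cite[Theorems~3.1 and 3.2]{Fauss2026}.

\begin{lemma}
	\label{lm:reduction}
	A stopping policy belongs to $\Ical_c^\infty$ if and only if $\sum_{t \geq 1} q_t \leq c$ for all $\bm{x}$. In this case, $q_t \leq c/t$ for $t \geq 1$, and
	\begin{equation*}
		\min_\delta \; \alpha(\psi, \delta) + z \, \beta(\psi, \delta) = J(\psi) := \sum_{t=0}^\infty \Ebb_0\bigl[ (q_t - q_{t+1}) \, g(z_t) \bigr].
	\end{equation*}
	The minimum is attained by accepting $\Hcal_1$ exactly when $z \prod_{s \leq t} p_1(x_s) > \prod_{s \leq t} p_0(x_s)$.
\end{lemma}
The standard proof is included in Appendix~\ref{apx:reduction}. It remains to minimize $J$ over $\Ical_c^\infty$.

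\section{The Nonparametric Kiefer--Weiss Test}
\label{sec:test}

The test is defined in terms of the Bellman equation
\begin{equation}
	\frac{g(z) - \rho(z, n)}{n} = \sup_{m \geq n} \frac{g(z) - \Ebb_0\bigl[\rho(z L(X_1), m - 1)\bigr]}{m} \quad (n \geq 1), \qquad \rho(z, 0) = g(z),
	\label{eq:bellman}
\end{equation}
for a function $\rho$ on $\Rbb_{\geq 0} \times \Nbb_{\geq 0}$. We first examine one step of the corresponding recursion and then iterate it.

\subsection{A Single Step}

Let $v$ be a bounded measurable function on $\Rbb_{\geq 0} \times \Nbb_{\geq 0}$. \emph{Every such function is extended to real values of its second argument by linear interpolation.} For $b \geq \max\{1, c\}$, put
\begin{equation*}
	\bar{v}(z, b) = \Ebb_0\bigl[ v(z L(X_1), b - 1) \bigr], \qquad
	C_v(z, c, b) = \Bigl(1 - \frac{c}{b}\Bigr) g(z) + \frac{c}{b} \, \bar{v}(z, b).
\end{equation*}
One can read $C_v$ as the cost of a lottery with stake $c$: with probability $c/b$ the test wins the budget $b$ and takes a sample, and otherwise it stops. In terms of the operator
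\begin{equation*}
	\Bcal v(z, n) = \inf_{m \geq \max\{1, n\}} C_v(z, n, m),
\end{equation*}
equation \eqref{eq:bellman}, including its boundary condition, says that $\rho = \Bcal \rho$. The infimum is countable, so $\Bcal v$ is again bounded and measurable.

Let $\Vcal$ be the set of those $v$ for which, for every $z$, the function $v(z, \bullet)$ is convex with values in $[0, g(z)]$.

\begin{lemma}
	\label{lm:tangent}
	Let $v \in \Vcal$. Then $\Bcal v \in \Vcal$, and for every $z \geq 0$ the ratio $(g(z) - \bar{v}(z, m))/m$ attains its maximum over $m \in \Nbb_{\geq 1}$. If $m^*$ is any maximizer, then for all real $c \geq 0$ and $b \geq \max\{1, c\}$,
	\begin{equation}
		\Bcal v(z, c) \leq C_v(z, c, b), \qquad \text{with equality for } b = \max\{c, m^*\}.
		\label{eq:one_step}
	\end{equation}
\end{lemma}
The idea of the proof, which is given in Appendix~\ref{apx:tangent}, is geometric. The graph of $\bar{v}(z, \bullet)$ is a convex polygon, and $C_v(z, c, b)$ is the height at $c$ of the chord from $(0, g(z))$ to the point of the polygon above $b$. The steepest chord is a tangent that touches at the vertex above $m^*$. The graph of $\Bcal v(z, \bullet)$ follows this tangent up to $m^*$ and the polygon from there on.

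\subsection{Infinitely Many Steps}

\begin{lemma}
	\label{lm:fixed_point}
	Equation \eqref{eq:bellman} has exactly one bounded measurable solution $\rho$, and $\rho \in \Vcal$.
\end{lemma}
Appendix~\ref{apx:fixed_point} obtains $\rho$ by iterating $\Bcal$, starting from $g$.

By Lemma~\ref{lm:tangent}, we can now choose for every $z \geq 0$
\begin{equation}
	m^*(z) \in \operatorname*{arg\,max}_{m \in \Nbb_{\geq 1}} \, \frac{g(z) - \Ebb_0\bigl[\rho(z L(X_1), m - 1)\bigr]}{m}.
	\label{eq:m_star}
\end{equation}
Any measurable choice will do. The smallest maximizer is one, since it is determined by countably many comparisons of measurable functions. The following is the main theorem of \cite{Fauss2026}.

\begin{theorem}
	\label{th:main}
	Let $z, c \geq 0$ be real, let $\rho$ be the bounded measurable solution of \eqref{eq:bellman}, and let $m^*$ be as in \eqref{eq:m_star}. Starting from $(z_0, c_0) = (z, c)$, define
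	\begin{equation*}
		z_{t+1} = z_t \, L(x_{t+1}), \qquad c_{t+1} = \max\{c_t, m^*(z_t)\} - 1.
	\end{equation*}
	Then the stopping policy
	\begin{equation*}
		\psi_t^* = 1 - \frac{c_t}{\max\{c_t, m^*(z_t)\}}
	\end{equation*}
	belongs to $\Ical_c^\infty$ and is optimal in \eqref{eq:problem}. The optimal cost is $\rho(z, c)$.
\end{theorem}
The proof is in Appendix~\ref{apx:main}. Each step of a feasible test is a lottery on its unspent budget, so \eqref{eq:one_step} applies to it. Summing over time gives $\rho(z, c) \leq J(\psi)$, and for $\psi^*$ every step is an equality.

\section{Discussion}
\label{sec:discussion}

In \cite{Fauss2026}, the existence of an optimal policy and the shape of the optimal cost are established on the way to the theorem. Here they are consequences of it: the optimal cost equals $\rho \in \Vcal$, so it is convex in $c$ and affine between integers. By \eqref{eq:one_step}, it also satisfies the Bellman equation with real budgets stated in \cite[Lemma~4.6]{Fauss2026}. We add three remarks, none of which is used in the proof.

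\begin{itemize}
	\item Uniqueness is stated in \cite[Corollary~4.8]{Fauss2026} without naming a class of functions. Boundedness is natural, since costs lie in $[0,1]$, and some restriction is necessary. For every $K \geq 1$, the function $g(z) - Kn$ solves \eqref{eq:bellman}, both sides being equal to $K$.

	\item The uniqueness argument gives an error bound for the iteration. Taking $u = \rho$ and $M = 1$ in \eqref{eq:rate} shows that $0 \leq \Bcal^k g(z, c) - \rho(z, c) \leq c/k$ for all $z, c \geq 0$ and $k \geq 1$.

	\item With $b_t = \max\{c_t, m^*(z_t)\}$, the policy $\psi^*$ satisfies $q_{t+1} c_{t+1} = q_t c_t (1 - 1/b_t)$. By \eqref{eq:budget}, its expected sample size on a fixed sequence is therefore
	\begin{equation*}
		\sum_{t \geq 1} q_t = c \, \Bigl( 1 - \prod_{t \geq 0} \bigl( 1 - 1/b_t \bigr) \Bigr).
	\end{equation*}
	For $c > 0$, the equalization property described in \cite[Section~5]{Fauss2026} thus holds exactly on the sequences for which the product vanishes. The theorem needs only the bound $\sum_{t \geq 1} q_t \leq c$.
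\end{itemize}

\section{Conclusion and Outlook}
\label{sec:conclusion}

The optimality of the nonparametric Kiefer--Weiss test has been derived from a tangent construction, a monotone limit and a telescoping sum. After the reduction in Section~\ref{sec:problem}, the argument uses only the bounds $0 \leq g \leq 1$, inequality \eqref{eq:g} and the Markov structure of $z_t$, which suggests applying it to other sequential decision problems with a worst-case sample budget. Tests with a limited number of randomizations, which \cite{Fauss2026} treats as an intermediate step, are not covered here, and neither are the open questions listed there.

\appendix

\section{Proof of Lemma~\ref{lm:reduction}}
\label{apx:reduction}

For every $\Pb$, we have $\Ebb_{\Pb}[T] = \Ebb_{\Pb}\bigl[\sum_{t \geq 1} q_t\bigr]$. The pointwise bound is therefore sufficient, and it is necessary because $\Pb$ may be a point mass. Since $q_t$ is non-increasing, the bound gives $t q_t \leq c$. In particular, the test stops with probability one, and given $\bm{x}$ it does so at time $t$ with probability $q_t - q_{t+1}$. Writing $p_i^t = \prod_{s \leq t} p_i(x_s)$, we get
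\begin{equation*}
	\alpha(\psi, \delta) + z \, \beta(\psi, \delta) = \sum_{t=0}^\infty \int_{\Xcal^t} (q_t - q_{t+1}) \bigl( \delta_t \, p_0^t + (1 - \delta_t) \, z \, p_1^t \bigr) \, \mathrm{d}\mu^t.
\end{equation*}
The last factor is at least $\min\{p_0^t, z p_1^t\} = g(z_t) \, p_0^t$, with equality for the stated decision policy. \qed

\section{Proof of Lemma~\ref{lm:tangent}}
\label{apx:tangent}

Fix $z$ and let $f = \bar{v}(z, \bullet)$. As an average of functions with these properties, $f$ is convex on $\Rbb_{\geq 1}$ and affine between consecutive integers. By \eqref{eq:g}, $0 \leq f \leq g(z)$. The ratios $(g(z) - f(m))/m$ are thus non-negative and tend to zero, so they attain a maximum $\gamma$. Let $m^*$ be a maximizer.

The line $\ell(c) = g(z) - \gamma c$ satisfies $\ell(m^*) = f(m^*)$. Moreover, $\ell \leq f$ at all positive integers, and hence on $\Rbb_{\geq 1}$. Define
\begin{equation*}
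	F(c) = \begin{cases}
		\ell(c), & 0 \leq c \leq m^*, \\
		f(c), & c \geq m^*.
	\end{cases}
\end{equation*}
This function is affine between consecutive integers. It is convex, because $f(m^* + 1) \geq \ell(m^* + 1)$ shows that its slope does not drop at $m^*$. Since $F(0) = g(z)$ and $F \leq f$ on $\Rbb_{\geq 1}$, convexity yields, for $b \geq \max\{1, c\}$,
\begin{equation*}
	F(c) \leq \Bigl(1 - \frac{c}{b}\Bigr) F(0) + \frac{c}{b} \, F(b) \leq C_v(z, c, b).
\end{equation*}
Equality holds for $b = \max\{c, m^*\}$, since $C_v(z, c, c) = f(c)$ if $c \geq m^*$, and $C_v(z, c, m^*) = \ell(c)$ if $c \leq m^*$.

If $c$ is an integer, so is this $b$. Hence $F = \Bcal v(z, \bullet)$ at the integers, and by interpolation everywhere. This proves \eqref{eq:one_step} and the convexity of $\Bcal v(z, \bullet)$. By the case of equality, each value of $F$ is a convex combination of $g(z)$ and a value of $f$, so it lies in $[0, g(z)]$. \qed

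\section{Proof of Lemma~\ref{lm:fixed_point}}
\label{apx:fixed_point}

\emph{Existence.} Let $v_0(z, n) = g(z)$ and $v_{k+1} = \Bcal v_k$. By Lemma~\ref{lm:tangent}, all $v_k$ lie in $\Vcal$, and in particular $v_1 \leq v_0$. As $\Bcal$ preserves order, $v_k$ decreases pointwise to a limit $\rho$, which again lies in $\Vcal$. By bounded convergence, $C_{v_k}$ decreases to $C_\rho$. Exchanging two infima, with $m$ ranging over the integers $m \geq \max\{1, n\}$, gives
\begin{equation*}
	\rho(z, n) = \inf_k \, \inf_m \, C_{v_k}(z, n, m) = \inf_m \, C_\rho(z, n, m) = \Bcal \rho(z, n).
\end{equation*}

\emph{Uniqueness.} Let $u = \Bcal u$ be bounded and measurable, and choose $M$ with $|v_k - u| \leq M$ for all $k$. We claim that
\begin{equation}
	|v_k(z, n) - u(z, n)| \leq \frac{M n}{k} \qquad \text{for all } z \geq 0, \ n \geq 0, \ k \geq 1.
	\label{eq:rate}
\end{equation}
This is true for $k = 1$, because both functions equal $g$ at $n = 0$. If it is true for $k$, then
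\begin{equation*}
	|v_{k+1}(z, n) - u(z, n)| \leq \sup_{m \geq 1} \frac{n}{m} \, |\bar{v}_k(z, m) - \bar{u}(z, m)| \leq \sup_{m \geq 1} \frac{M n}{m} \min\Bigl\{ 1, \frac{m - 1}{k} \Bigr\} \leq \frac{M n}{k + 1},
\end{equation*}
where the last step holds because $m/(k+1)$ is a weighted mean of $1$ and $(m-1)/k$. Letting $k \to \infty$ in \eqref{eq:rate} gives $u = \rho$. \qed

\section{Proof of Theorem~\ref{th:main}}
\label{apx:main}

Throughout, \eqref{eq:one_step} is applied to $v = \rho$, so that its left-hand side is $\Bcal \rho = \rho$.

\emph{Lower bound.} Let $\psi \in \Ical_c^\infty$. For this part of the proof, define $c_t$ as the unspent budget of $\psi$,
\begin{equation*}
	c_t = \frac{c - q_1 - \dots - q_t}{q_t} \ \text{ if } q_t > 0, \qquad c_t = 0 \ \text{ otherwise}.
\end{equation*}
Then $c_0 = c$, and $c_t \geq 0$ by Lemma~\ref{lm:reduction}. We claim that
\begin{equation}
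	q_t \, \rho(z_t, c_t) \leq (q_t - q_{t+1}) \, g(z_t) + q_{t+1} \, \bar{\rho}(z_t, c_{t+1} + 1).
	\label{eq:step}
\end{equation}
If $q_{t+1} = 0$, this follows from $\rho \leq g$. Otherwise, $b = c_{t+1} + 1 \geq 1$ satisfies $c_t / b = q_{t+1} / q_t \leq 1$, and \eqref{eq:step} is \eqref{eq:one_step} at $(z_t, c_t, b)$, multiplied by $q_t$.

The quantities $z_t$, $q_{t+1}$ and $c_{t+1}$ are measurable functions of $\bm{x}_t$, and under $\Hcal_0$ the sample $X_{t+1}$ is independent of the earlier ones. The last term of \eqref{eq:step} therefore has expectation $\Ebb_0[q_{t+1} \, \rho(z_{t+1}, c_{t+1})]$. Taking expectations and summing over $t < N$ gives
\begin{equation}
	\rho(z, c) \leq \sum_{t=0}^{N-1} \Ebb_0\bigl[ (q_t - q_{t+1}) \, g(z_t) \bigr] + \Ebb_0\bigl[ q_N \, \rho(z_N, c_N) \bigr].
	\label{eq:telescope}
\end{equation}
The last term lies in $[0, c/N]$ by Lemma~\ref{lm:reduction}. Letting $N \to \infty$, we obtain $\rho(z, c) \leq J(\psi)$.

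\emph{Attainment.} Now let $\psi = \psi^*$, let $c_t$ be as in the theorem, and put $b_t = \max\{c_t, m^*(z_t)\} = c_{t+1} + 1$. Again, $c_{t+1}$ is a non-negative measurable function of $\bm{x}_t$. From $q_{t+1} = q_t c_t / b_t$ we get $q_{t+1} = q_t c_t - q_{t+1} c_{t+1}$, so that for all $\bm{x}$ and $N$
\begin{equation}
	q_1 + \dots + q_N = c - q_N c_N \leq c.
	\label{eq:budget}
\end{equation}
Hence $\psi^* \in \Ical_c^\infty$. Multiplying the case of equality in \eqref{eq:one_step} at $(z_t, c_t, b_t)$ by $q_t$ gives \eqref{eq:step} with equality. Then \eqref{eq:telescope} is an equality as well, and letting $N \to \infty$ gives $J(\psi^*) = \rho(z, c)$. \qed

\end{document}
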